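\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\title{The pentagram map: a short proof of complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ovsienko, Schwartz and Tabachnikov showed that the pentagram map on twisted
polygons is completely integrable. We give a short, elementary and
self-contained proof of their theorem, including the algebraic independence of
the integrals. The integrals come in two families. The main observation is that
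both families for $n$-gons can be recovered from one family for $2n$-gons, so
that no bracket between the two families has to be computed. Independence is
read off from leading monomials.
\end{abstract}

\tableofcontents

\section{Introduction}

To prove that a map is completely integrable, one needs an invariant Poisson
structure and enough independent integrals that commute. The last two
conditions are usually verified by long computations or by appeal to a general
theory. The aim of this paper is to show that the pentagram map requires neither.

The {\it pentagram map} $T$ of Schwartz \cite{Sch1} replaces a polygon $(v_i)$
in the projective plane by the polygon with vertices
$$
v_i'=(v_{i-1},v_{i+1})\cap(v_i,v_{i+2}),
$$
where $(v,w)$ is the line through $v$ and $w$. A {\it twisted $n$-gon} is a
sequence $(v_i)_{i\in\Z}$ in $\RP^2$, with no three consecutive points
collinear, such that one projective transformation, the {\it monodromy}, takes
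$v_i$ to $v_{i+n}$ for all $i$. We write $\cP_n$ for the set of projective
equivalence classes of twisted $n$-gons. Throughout, $n\geq3$ and $m=[n/2]$.

Schwartz \cite{Sch2} found $2m+2$ integrals of $T$ on $\cP_n$, the
{\it monodromy invariants}
$$
O_1,\dots,O_m,\ O_n,\qquad E_1,\dots,E_m,\ E_n.
$$
We define them in \S\ref{inv}. The invariants $O_n,E_n$ and, for even $n$, also
$O_{n/2},E_{n/2}$ are called {\it exceptional}. The following statement is the
main theorem of \cite{OST1}, together with the results of \cite{Sch2} needed to
deduce integrability from it. As in \cite{OST1}, the map and the Poisson
structure are defined generically.

\begin{theorem}
\label{main}
The space $\cP_n$ carries a Poisson structure with the following properties.
\begin{enumerate}
\item[\rm(i)] The pentagram map preserves the Poisson structure and each
monodromy invariant.
\item[\rm(ii)] The corank is $2$ for odd $n$ and $4$ for even $n$. At a generic
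point, the null space is spanned by the differentials of the exceptional
invariants.
\item[\rm(iii)] Any two monodromy invariants Poisson commute.
\item[\rm(iv)] The monodromy invariants are algebraically independent.
\end{enumerate}
\end{theorem}

Let us describe the earlier proofs. The difficult parts are (iii) and (iv).
The argument for (iii) in \cite{OST1} has a gap, which its authors pointed out
in \cite[\S2]{OST2}. They replaced it by two combinatorial arguments, one for
the brackets $\{O_k,O_l\}$ and one for the mixed brackets $\{O_k,E_l\}$. For
(iv), both papers rely on \cite[\S6]{Sch2}, a calculation with gradients at
roots of unity. Other approaches place the map in a larger theory: spectral
curves and Jacobians \cite{Sol}, cluster algebras and networks
\cite{Gli,GSTV}, dimers on a torus \cite{GK}, and Poisson--Lie groups
\cite{FM,Izo}. These give much more than Theorem \ref{main}, but the theory has
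to be set up and then matched with the pentagram map.

Our proof uses no result from these works. It rests on two observations, which
we have not found in the literature on the pentagram map.

First, a twisted $n$-gon with monodromy $M$ is also a twisted $2n$-gon with
monodromy $M^2$. The trace of the square of a $3\times3$ matrix involves both
the trace of the matrix and the trace of its inverse. For this reason the $O$'s
of the $2n$-gon determine both the $O$'s and the $E$'s of the $n$-gon, and all
of (iii) follows from the single identity $\{O_k,O_l\}=0$.

Second, the terms of lowest degree in the $O$'s and in the $E$'s involve
disjoint sets of variables, and their leading monomials form a triangular
system. This proves (iv) in a few lines.

The other steps are short versions of known arguments. The coordinates, the
invariants, the coefficients of the recurrence (\ref{rec}), and the use of
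rescaling are due to Schwartz \cite{Sch2}. The bracket, its corank, and the
computation of the trace from a difference equation come from \cite{OST1}. Our
lift of the image polygon is the one in \cite{Izo}, in a convenient
normalization. The bracket is shown to be invariant by an idea of Fock and
Goncharov, who described cluster mutations by the Hamiltonian flow of a
dilogarithm \cite{FG}; see also \cite{GNR}. Finally, our proof that
$\{O_k,O_l\}=0$ uses the graph of \cite[\S2.7]{OST2}, with a single involution
of the kind familiar from \cite{GK} and \cite{ECF}.

The plan is as follows. In \S\S\ref{coord}--\ref{inv} we derive the map and its
invariants from one recurrence, and prove independence. In
\S\S\ref{bracket}--\ref{corank} we treat the Poisson structure, and in
\S\S\ref{one}--\ref{double} we prove commutativity. In \S\ref{disc} we comment
on the method.

\section{Proof of the Main Theorem}

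\subsection{Coordinates for the space}
\label{coord}

In this section, we encode a polygon by a linear recurrence. Call a twisted
polygon {\it generic} if no three among any four consecutive vertices are
collinear. From now on we work on this open dense part of $\cP_n$.

\begin{lemma}
\label{lift}
A generic twisted $n$-gon has a lift $(V_i)$ to $\R^3$, unique up to a common
factor, such that
\begin{equation}
\label{rec}
V_{i-2}=V_{i-1}-x_iV_i+X_iV_{i+1},\qquad X_i:=x_iy_ix_{i+1},
\end{equation}
for some nonzero numbers $x_i,y_i$. These numbers are $n$-periodic, and they
identify the generic part of $\cP_n$ with $(\R^*)^{2n}$. Moreover,
$V_{i+n}=MV_i$ for a matrix $M$ representing the monodromy.
\end{lemma}

\proof
For any lift, $V_{i-2}$ is a combination of $V_{i-1},V_i,V_{i+1}$ with nonzero
coefficients. Asking the first coefficient to be $1$ fixes the scale of
$V_{i-2}$ relative to $V_{i-1}$. This can be done for all $i$, uniquely up to a
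common factor. The other two coefficients then define $x_i$ and $y_i$. If $M_0$
is any matrix of the monodromy, then $(M_0^{-1}V_{i+n})$ is another such lift.
Hence $V_{i+n}=MV_i$ for a multiple $M$ of $M_0$, and periodicity follows.

Conversely, given nonzero $n$-periodic $x_i,y_i$, solve (\ref{rec}) in both
directions, starting from a basis $V_0,V_1,V_2$. As no coefficient vanishes, any
three among four consecutive vectors form a basis. By periodicity, the linear
map taking $V_0,V_1,V_2$ to $V_n,V_{n+1},V_{n+2}$ takes every $V_i$ to
$V_{i+n}$. A different initial basis gives an equivalent polygon.
\proofend

Below, $M$ always denotes this particular matrix.

\begin{remark}
{\rm The $x_i,y_i$ are the {\it corner invariants} of \cite{Sch2,OST1}. Those
are defined as $[v_{i-2},v_{i-1},p_i,q_i]$ and $[q_i,p_{i+1},v_{i+1},v_{i+2}]$,
where
$$
p_i=(v_{i-2},v_{i-1})\cap(v_i,v_{i+1}),\qquad
q_i=(v_{i-2},v_{i-1})\cap(v_{i+1},v_{i+2}),
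$$
and $[a,b,c,d]=\frac{(a-b)(c-d)}{(a-c)(b-d)}$. By (\ref{rec}), the points $p_i$
and $q_i$ lift to
$$
P_i=V_{i-2}-V_{i-1}=-x_iV_i+X_iV_{i+1},\qquad
P_i+x_iV_{i-1}=x_iP_{i+1}+X_iV_{i+1}.
$$
Parametrize the two lines as $P_i+sV_{i-1}$ and $P_{i+1}+sV_{i+1}$. The two
cross-ratios become $[1,\infty,0,x_i]=x_i$ and
$[y_ix_{i+1},0,\infty,x_{i+1}]=y_i$.}
\end{remark}

\subsection{A formula for the map}

In this section, we find the recurrence of the image polygon. Set
$w_i=x_iy_i$ and $\varphi_i=1-w_i$, and assume that all $\varphi_i$ are nonzero.

\begin{lemma}
\label{map}
The image polygon has the same matrix $M$, and its coordinates are
\begin{equation}
\label{T}
x_i'=x_i\,\frac{\varphi_{i-1}}{\varphi_{i+1}},\qquad
y_i'=y_{i+1}\,\frac{\varphi_{i+2}}{\varphi_i}.
\end{equation}
\end{lemma}

\proof
By (\ref{rec}), the vector
$$
W_i:=V_{i-1}+x_{i+1}V_{i+1}=V_i+w_{i+1}x_{i+2}V_{i+2}
$$
lifts $v_i'$, and clearly $W_{i+n}=MW_i$. The two expressions for $W_i$ give
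$$
W_{i-1}-W_{i-2}=\varphi_{i-1}x_iV_i,\qquad
W_i-w_{i+1}W_{i+1}=\varphi_{i+1}V_i.
$$
In particular the $W_i$ span $\R^3$. Eliminating $V_i$, we get
$$
W_{i-2}=W_{i-1}-x_i\,\frac{\varphi_{i-1}}{\varphi_{i+1}}\,
\bigl(W_i-w_{i+1}W_{i+1}\bigr).
$$
This is (\ref{rec}) with $x_i'$ as in (\ref{T}) and with
$y_i'x_{i+1}'=w_{i+1}$, which is the formula for $y_i'$.
\proofend

\subsection{The monodromy invariants}
\label{inv}

In this section, we define the invariants and show that they are preserved by
$T$ and independent.

Regard $\Z/n\Z$ as a circle with $n$ sites. A {\it tile} is an arc
$a=(i,i+1)$ or $a=(i,i+1,i+2)$. We attach to it the monomial $u_a=-x_i$ in the
first case and $u_a=X_i$ in the second. A {\it packing} is a set $A$ of pairwise
disjoint tiles, and $u_A=\prod_{a\in A}u_a$. Define
$$
O_k=\sum_{|A|=k}u_A\quad(0\leq k\leq m),\qquad O_n=x_1x_2\cdots x_n.
$$
The polynomials $E_k$ and $E_n$ are obtained from these by the substitution
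$x_i\leftrightarrow y_{-i}$. The $u_A$ are the signed admissible monomials of
\cite{Sch2,OST1}, so these are the usual monodromy invariants. Note that
$O_0=E_0=1$. We write
$$
O=O_0+\dots+O_m,\qquad E=E_0+\dots+E_m.
$$

\begin{lemma}
\label{trace}
One has
$$
\det M^{-1}=O_n^2E_n,\qquad \tr M^{-1}=O,\qquad \tr M=\frac{E}{O_nE_n}.
$$
\end{lemma}

\proof
Let $F_i$ be the matrix with columns $V_{i-1},V_i,V_{i+1}$. Then
$$
F_{i-1}=F_iL_i,\qquad
L_i=\begin{pmatrix}1&1&0\\-x_i&0&1\\X_i&0&0\end{pmatrix}.
$$
Since $F_n=MF_0$, the matrix $M^{-1}$ is conjugate to $L_n\cdots L_1$. As
$\det L_i=X_i$, the first formula follows.

The trace of $L_n\cdots L_1$ is the sum of the products
$\prod_i(L_i)_{s_{i+1},s_i}$ over all cyclic words $(s_i)_{i\in\Z/n\Z}$ in the
letters $1,2,3$. A product is nonzero exactly when the word splits into blocks
$1$, $12$ and $132$. Such blocks, starting at the site $i$, contribute the
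factors $1$, $-x_i$ and $X_i$ respectively. So the nonzero terms are the $u_A$,
and the trace is $O$.

Finally, let $U_i=g_iV_i$, where $g_0=1$ and $g_{i+1}=y_ix_{i+1}g_i$. Then
$U_{i+n}=O_nE_nMU_i$, and (\ref{rec}) becomes
$$
U_{i+2}=U_{i+1}-y_iU_i+y_ix_iy_{i-1}U_{i-1}.
$$
Thus $(U_{-i})$ satisfies (\ref{rec}) with $x_i\leftrightarrow y_{-i}$. The
second formula, applied to this sequence, reads $\tr(O_nE_nM)=E$.
\proofend

A function has {\it weight} $k$ if the rescaling
$(x_i,y_i)\mapsto(tx_i,t^{-1}y_i)$ multiplies it by $t^k$. Thus $O_k$ has weight
$k$ and $E_k$ has weight $-k$.

\begin{corollary}
\label{integrals}
The pentagram map preserves every monodromy invariant.
\end{corollary}

\proof
It preserves $O_n$ and $E_n$ by (\ref{T}), and hence $O$ and $E$ by Lemmas
\ref{map} and \ref{trace}. Rescaling does not change the $\varphi_i$, so it
commutes with $T$. Therefore $T$ preserves the components of $O$ and $E$ of each
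weight.
\proofend

\begin{lemma}
\label{indep}
The $2m+2$ monodromy invariants are algebraically independent.
\end{lemma}

\proof
Define the leading monomial of a polynomial as follows: keep the terms of
{\it lowest} total degree, and among these take the lexicographically greatest,
for the order $x_1>\dots>x_n>y_1>\dots>y_n$. The leading monomial of a product
is the product of the leading monomials.

The terms of lowest degree in $O_k$, for $k\le m$, are the products of $k$
variables $x_i$ with distinct, cyclically non-adjacent indices. So the leading
monomials of $O_1,\dots,O_m,O_n$ are
$$
x_1,\quad x_1x_3,\quad\dots,\quad x_1x_3\cdots x_{2m-1},\quad x_1x_2\cdots x_n.
$$
Those of $E_1,\dots,E_m,E_n$ are the same with $y$ in place of $x$. Each of
these $2m+2$ monomials contains a variable absent from all the earlier ones.
Hence distinct products of powers of the invariants have distinct leading
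monomials, and so they are linearly independent.
\proofend

\subsection{The Poisson bracket}
\label{bracket}

In this section, we recall the bracket of \cite{OST1} and prove its invariance.
In the coordinates $\xi_i=\log|x_i|$, $\eta_i=\log|y_i|$, it is
\begin{equation}
\label{PB}
\{f,g\}=\sum_{i=1}^n\left(
f_{\xi_{i+1}}g_{\xi_i}-f_{\xi_i}g_{\xi_{i+1}}
-f_{\eta_{i+1}}g_{\eta_i}+f_{\eta_i}g_{\eta_{i+1}}\right),
\end{equation}
where subscripts denote partial derivatives. The coefficients are constant, so
the Jacobi identity holds. Up to antisymmetry, the only nonzero brackets of the
corner invariants are
$$
\{x_i,x_{i+1}\}=-x_ix_{i+1},\qquad \{y_i,y_{i+1}\}=y_iy_{i+1}.
$$

\begin{lemma}
\label{poisson}
The pentagram map preserves the bracket.
\end{lemma}

\proof
The claim is an identity between rational functions, so it suffices to prove it
on the open set where $0<w_i<1$ for all $i$. There, let $H=\sum_i h(w_i)$, where
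$wh'(w)=\log(1-w)$. Then $H_{\xi_i}=H_{\eta_i}=\log\varphi_i$, and the
Hamiltonian flow $\dot f=\{f,H\}$ is
$$
\dot\xi_i=-\dot\eta_i=\log\frac{\varphi_{i-1}}{\varphi_{i+1}}.
$$
Each $w_i$ is constant along the flow, and hence so are the velocities. The
time-one map is therefore
$$
(x_i,y_i)\mapsto\left(x_i\,\frac{\varphi_{i-1}}{\varphi_{i+1}},\
y_i\,\frac{\varphi_{i+1}}{\varphi_{i-1}}\right).
$$
By (\ref{T}), $T$ is this map followed by a shift of the indices of the $y$'s.
Both maps preserve (\ref{PB}).
\proofend

\subsection{The corank of the structure}
\label{corank}

In this section, we determine the null space of the bracket.

\begin{lemma}
\label{cas}
The corank is $2$ for odd $n$ and $4$ for even $n$. The exceptional invariants
are Casimir functions, and their differentials generically span the null space.
\end{lemma}

\proof
By (\ref{PB}), a covector $\sum(a_i\,d\xi_i+b_i\,d\eta_i)$ is null if and only
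if $a_{i-1}=a_{i+1}$ and $b_{i-1}=b_{i+1}$ for all $i$. For odd $n$, the null
space thus has the basis $dO_n,dE_n$. For even $n$, it has a basis consisting of
the differentials of
$$
\alpha=x_1x_3\cdots x_{n-1},\qquad \beta=x_2x_4\cdots x_n,
$$
and of the two similar products of the $y$'s. A packing with $n/2$ tiles uses
only tiles of length $2$, so $O_{n/2}=(-1)^{n/2}(\alpha+\beta)$, while
$O_n=\alpha\beta$. Their differentials span the same plane as $d\alpha,d\beta$
wherever $\alpha\neq\beta$. The same applies to $E_{n/2}$ and $E_n$.
\proofend

\subsection{Commutativity within one family}
\label{one}

In this section, we show that the $O$'s commute. We shall apply this only to
the period $2n\geq6$, so very short circles may be ignored.

\begin{lemma}
\label{OO}
If $n\geq5$, then $\{O_k,O_l\}=0$ for $0\leq k,l\leq m$.
\end{lemma}

\proof
For distinct tiles $a,b$, write $a\to b$ if $b$ contains the last site of $a$
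and $a$ contains the first site of $b$. If two distinct tiles overlap, there is
exactly one arrow between them. Denoting tiles by their monomials, without
signs, the arrows are
$$
x_i\to x_{i+1},\ X_i,\ X_{i+1};\qquad
X_i\to x_{i+1},\ x_{i+2},\ X_{i+1},\ X_{i+2}.
$$
In each case $\{u_a,u_b\}=-u_au_b$. Indeed, for $X_i\to X_{i+1}$ the Leibniz
rule gives the coefficient $-1-1+1$, and in the other six cases it gives a
single $-1$. Monomials of disjoint tiles commute.

Let $A,B$ be packings with $|A|=k$ and $|B|=l$. A tile in $A\cap B$ meets no
other tile of $A\cup B$. Consider the directed graph formed by the remaining
tiles of $A\cup B$. Every arrow joins a tile of $A$ and a tile of $B$, and
$$
\{u_A,u_B\}=c(A,B)\,u_Au_B,\qquad
c(A,B)=\#\{\text{arrows from $B$ to $A$}\}-\#\{\text{arrows from $A$ to $B$}\}.
$$
The targets of the arrows leaving a tile $a$ lie in one packing and contain the
last site of $a$, so there is at most one such arrow. Likewise, at most one
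arrow enters $a$. Thus each component of the graph is a directed path or cycle
along which $A$ and $B$ alternate. A component with an odd number of tiles is a
path with an even number of arrows, and it contributes $0$ to $c(A,B)$.

Now exchange $A$ and $B$ on every component with an even number of tiles. The
result is again a pair of packings of sizes $k$ and $l$, with the same graph.
This involution preserves $u_Au_B$ and reverses the sign of $c(A,B)$. Hence
$\{O_k,O_l\}=\sum c(A,B)\,u_Au_B=0$.
\proofend

\subsection{Doubling the period}
\label{double}

In this section, we deduce all the commutation relations for $n$-gons from
Lemma \ref{OO} for $2n$-gons.

A twisted $n$-gon is also a twisted $2n$-gon, with the same recurrence
(\ref{rec}) and with $M^2$ in place of $M$. This embeds $\cP_n$ in $\cP_{2n}$ as
the set of $n$-periodic sequences $(x_i,y_i)$. Let
$\widehat O_0,\dots,\widehat O_n$ be the sums over packings for the period $2n$,
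and let $D_0,\dots,D_n$ be their restrictions to $\cP_n$.

\begin{lemma}
\label{DD}
The functions $D_k$ Poisson commute on $\cP_n$.
\end{lemma}

\proof
The function $\widehat O_k$ is invariant under the shift of all indices by $n$.
So, at the points of $\cP_n$, the chain rule gives
$$
\frac{\partial\widehat O_k}{\partial\xi_i}
=\frac{\partial\widehat O_k}{\partial\xi_{i+n}}
=\frac12\,\frac{\partial D_k}{\partial\xi_i},
$$
and similarly for $\eta_i$. Substitute this into (\ref{PB}) for the period $2n$.
Each term of $\{D_k,D_l\}$ appears twice, with the factor $1/4$. Hence
$\{D_k,D_l\}$ is the restriction of $2\{\widehat O_k,\widehat O_l\}$, which
vanishes by Lemma \ref{OO}.
\proofend

\begin{lemma}
\label{commute}
Any two monodromy invariants Poisson commute.
\end{lemma}

\proof
Every invertible $3\times3$ matrix $N$ satisfies
$\tr N^2=(\tr N)^2-2\det N\,\tr N^{-1}$. Take $N=M^{-1}$ and apply Lemma
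\ref{trace} for the periods $2n$ and $n$:
\begin{equation}
\label{key}
D_0+\dots+D_n=\tr M^{-2}=O^2-2O_nE.
\end{equation}
The part of weight $k$ of this identity is
\begin{equation}
\label{Dk}
D_k=\sum_{\substack{a+b=k\\0\leq a,b\leq m}}O_aO_b\;-\;2O_nE_{n-k},
\end{equation}
where the last term is present only for $k\geq n/2$.

Let $\mathcal A$ be the algebra generated by the $D_k$, the exceptional
invariants, and $1/O_n$. By Lemmas \ref{cas} and \ref{DD}, any two elements of
$\mathcal A$ Poisson commute. For $0<k<n/2$, formula (\ref{Dk}) says that
$D_k-2O_k$ is a polynomial in $O_1,\dots,O_{k-1}$, so $O_k\in\mathcal A$ by
induction. For even $n$, the invariant $O_{n/2}$ is exceptional. Thus
$O_1,\dots,O_m\in\mathcal A$. Now (\ref{Dk}) with $k=n-l$ shows that
$E_l\in\mathcal A$ for $1\leq l\leq m$.
\proofend

\subsection{The end of the proof}

Part (i) of Theorem \ref{main} is Corollary \ref{integrals} together with Lemma
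\ref{poisson}. Parts (ii), (iii) and (iv) are Lemmas \ref{cas}, \ref{commute}
and \ref{indep}. This proves the theorem.

Let us spell out the consequence. By (iv) and the Jacobian criterion, the
differentials of the invariants are linearly independent on an open dense set.
For odd $n$, the symplectic leaves have dimension $2n-2$ and there are $n-1$
non-exceptional invariants. For even $n$, these numbers are $2n-4$ and $n-2$. In
both cases a generic leaf carries independent commuting integrals whose number
is half its dimension, so $T$ is completely integrable in the sense of Arnold
and Liouville.

\section{Discussion}
\label{disc}

We close with two comments on the method.

\paragraph*{The mixed brackets.}
The involution of Lemma \ref{OO} moves whole tiles between two packings of the
same kind, so it automatically produces packings. The mixed brackets behave
differently. Their cancellations come from the identity
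$$
x_i\cdot(y_ix_{i+1}y_{i+1})=(x_iy_ix_{i+1})\cdot y_{i+1},
$$
which is the exchange used in \cite[\S2.7]{OST2}. This exchange lengthens a
tile, and it can create an overlap: $x_ix_{i+2}$ comes from a packing, while
$X_ix_{i+2}$ does not. A direct proof has to control such overlaps. Identity
(\ref{key}) removes the need to consider them.

\paragraph*{Divisibility by $3$.}
The difference equation in \cite[\S4]{OST1} is normalized by
$\det(V_i,V_{i+1},V_{i+2})=1$, which requires a separate discussion when $3$
divides $n$. The normalization (\ref{rec}) exists for every $n$. It is also
compatible with the pentagram map and with doubling the period, which is why
Lemma \ref{map} and identity (\ref{key}) need no correction factors.

\end{document}
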